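\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Shrinking branching sets via Lagrangian graphs]{Shrinking branching sets of $\Z_2$-harmonic $1$-forms via Lagrangian graphs}
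\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yan's gluing theorem, which replaces regular zeros of a non-degenerate $\Z_2$-harmonic $1$-form by small branching sets without changing the metric. The graph of such a form is a smooth immersed Lagrangian in the cotangent bundle. In a Weinstein neighborhood of the graph the harmonic equation loses no derivatives, so an energy estimate and the contraction principle suffice. When the initial form is an ordinary harmonic $1$-form, we show that the theorem needs a balancing condition, which is necessary and sufficient.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold. A $\Z_2$-harmonic $1$-form on $M$ is a harmonic $1$-form that is defined up to sign and branches in codimension two. These forms first arose in the work of Taubes on limits of $PSL(2,\CC)$ connections \cite{Tau13}. We are concerned with smooth branching sets.

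\begin{definition}
Let $\Sigma\subset M$ be a compact oriented submanifold of codimension $2$, possibly empty. Let $L$ be a flat Euclidean line bundle on $M\setminus\Sigma$ with monodromy $-1$ on small loops linking $\Sigma$. An $L$-valued $1$-form $\alpha$ is \textbf{$\Z_2$-harmonic}, with branching set $\Sigma$, if
\[
\ud\alpha=\ud^*\alpha=0,\qquad |\alpha|,\ |\nabla\alpha|\in L^2_{\loc}(M).
\]
It is \textbf{non-degenerate} if $|\alpha|\geq c\,r^{1/2}$ near $\Sigma$, where $c>0$ and $r$ is the distance to $\Sigma$.
\end{definition}

A \textbf{regular zero} of $\alpha$ is a transverse zero in $M\setminus\Sigma$. Let $\cR=\{p_1,\dots,p_m\}$ be a set of regular zeros. Near each $p_q$ fix normal coordinates $x$ and a trivialization of $L$. If $L$ is trivial, use one global trivialization for all $q$. Then
\[
\alpha=\ud a_q,\qquad a_q=P_q(x)+O(|x|^3),
\]
where $P_q$ is a harmonic quadratic form. A \textbf{model} at $p_q$ is a non-degenerate $\Z_2$-harmonic $1$-form $\alpha_q$ on Euclidean $\R^n$, with branching set $\Sigma_q\subset\{|y|<R\}$ for some $R$, such that in a trivialization of its line bundle $L_q$ over $\{|y|\geq R\}$,
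\[
\alpha_q=\ud h_q,\qquad h_q=P_q(y)+O'(|y|^{2-n}).
\]
Its \textbf{flux} is $c_q=\int_{|y|=R}\star\,\ud h_q$. Let $\Psi_{q,\eps}$ be the chart $y=x/\eps$ near $p_q$. We prove the following gluing theorem of Yan \cite[Theorem 1.3]{Yan25b}.

\begin{theorem}\label{main}
Let $(M^n,g)$ be closed and connected, with $n\geq3$. Let $\alpha$ be a non-degenerate $\Z_2$-harmonic $1$-form on $M$, and let $\alpha_q$ be a model at each $p_q\in\cR$. If $\Sigma=\emptyset$ and $L$ is trivial, assume also that
\begin{equation}\label{balance}
c_1+\dots+c_m=0.
\end{equation}
Then there is a family $\alpha_\eps$, $0<\eps<\eps_0$, of non-degenerate $\Z_2$-harmonic $1$-forms for the same metric $g$, with smooth branching sets $\Sigma_{0,\eps}\sqcup\bigsqcup_{q=1}^m\Psi_{q,\eps}^{-1}(\Sigma_{q,\eps})$, such that as $\eps\to0$:
\begin{enumerate}
\item $\Sigma_{0,\eps}\to\Sigma$ smoothly, and $\alpha_\eps\to\alpha$ in $C^\infty_{\loc}(M\setminus(\Sigma\cup\cR))$;
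\item $\Sigma_{q,\eps}\to\Sigma_q$ smoothly, and $\eps^{-2}(\Psi_{q,\eps}^{-1})^*\alpha_\eps\to\alpha_q$ in $C^\infty_{\loc}(\R^n\setminus\Sigma_q)$.
\end{enumerate}
Here the line bundle of $\alpha_\eps$ is obtained by joining $L$ to the $L_q$ through the chosen trivializations. Across the branching sets, both limits hold as smooth convergence of parametrized graphs.
\end{theorem}

\begin{remark}
The factor $\eps^{-2}$ and the finiteness of $\cR$ are implicit in the statement in \cite{Yan25b}, and both are used in the construction there. That paper also allows $\Sigma=\emptyset$ with $L$ trivial, without assuming \eqref{balance}. In Section \ref{S5} we show that \eqref{balance} is then necessary and that it can fail. Thus Theorem \ref{main} omits only cases in which its conclusion is false.
\end{remark}

We now describe earlier work and the origin of the ideas used here.

\subsubsection*{Moving the branching set}
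Donaldson \cite{Don21} deforms a $\Z_2$-harmonic $1$-form by solving a linear problem for each position of $\Sigma$, and then moving $\Sigma$ to cancel the leading singular coefficient. This loses derivatives, and he uses the Nash--Moser theorem. The gluing constructions in \cite{HP24,Yan25b} follow this scheme, with tame estimates that are uniform in the gluing parameter. Recently Sun \cite{Sun26} proved Donaldson's deformation theorem with the Banach implicit function theorem. He uses edge Sobolev spaces, decompositions of them according to the first two asymptotic coefficients, and a smoothing extension of normal vector fields. Chen, He and Yan \cite{CHY26} glue without Nash--Moser theory, but they change the metric.

\subsubsection*{Legendre transforms and Lagrangian graphs}
In the thin obstacle problem, a partial Legendre transform turns the free boundary problem into an equation of Baouendi--Grushin type. This is due to Koch, Petrosyan and Shi \cite{KPS14}, and was developed in \cite{KRS16}. Krummel \cite{Kru14} used such a transform to study the regularity of branching sets. Our Weinstein neighborhood is a global form of that transform. The Lagrangian graph of a $\Z_2$-harmonic $1$-form appears in \cite{Don21,He22,LMZ26}. To prove that the new branching sets are smooth we use Angenent's parameter trick \cite{Ang90}, as is done in \cite{KRS16,Sun26}.

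\medskip
Our proof has a single unknown, an odd function on the double branched cover. Its differential moves the form and the branching set together. In Section \ref{S2} we show that the resulting equation is a smooth map between Sobolev spaces, whose linearization is the Laplacian. The equation is linear outside thin tubes around the branching sets. For this reason the only global estimate needed is one for the Dirichlet energy, proved in Section \ref{S3}. Section \ref{S4} concludes with the contraction principle. We need no asymptotic coefficients, smoothing operators, tame estimates or weighted spaces on the neck, and the proof quotes only textbook results.

\subsection*{Notation}
We write $h=O'(|y|^l)$ if $|\nabla^jh|\leq C_j|y|^{l-j}$ for all $j$. Constants $C$ do not depend on $\eps$. If $M$ is not orientable, $n$-forms are to be read as densities.

\section{Preliminary}\label{S2}

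In this section we set up the deformation problem near a branching set. Here $M$ need not be compact, so the results also apply to the models on $\R^n$.

\subsection{Analysis on the local model}
Write points of $\R^n=\CC\times\R^{n-2}$ as $(w,t)$, with $w=w_1+\mathrm{i}w_2$. The words \emph{odd} and \emph{even} refer to the involution $\tau(w,t)=(-w,t)$. Let $X_1,X_2,\dots$ be the vector fields
\[
\p_{w_a},\quad w_a\p_{t_j}\qquad(a=1,2,\ \ 1\leq j\leq n-2),
\]
and define the Hilbert space
\[
\W^k=\{v:\ v,\ X_iv,\ X_iX_jv\in H^k\text{ for all }i,j\}.
\]
Away from $w=0$ this is locally $H^{k+2}$. The following facts hold locally, with the corresponding bounds.
\begin{itemize}
\item[(W1)] $\W^k\subset H^{k+1}$, because $\p_{t_j}=[\p_{w_1},w_1\p_{t_j}]$.
\item[(W2)] A function is in $\W^{k+1}$ if and only if it and its first derivatives are in $\W^k$. This follows from (W1), because $[\p,X_iX_j]$ has order at most two.
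\item[(W3)] If $v\in\W^k$, then $w_aX_iv\in H^{k+1}$. Indeed, $w_a$ times any coordinate vector field is a smooth combination of the $X_j$.
\end{itemize}
The smooth combinations of the $X_i$ are exactly the vector fields whose values on $w=0$ lie in the $(-1)$-eigenspace of $\ud\tau$. Hence $\W^k_{\loc}$ is preserved by diffeomorphisms that commute with $\tau$.

Consider a standard cutoff that vanishes for $|w|\leq\delta$ and equals $1$ for $|w|\geq2\delta$. As $\delta\to0$, its gradient stays bounded in $L^2_{\loc}$ and has shrinking support. Therefore an identity $\sum_i\p_iv_i=v_0$ between $L^2_{\loc}$ functions that holds for $w\neq0$ also holds across $w=0$. We refer to this as \emph{removability}. The same cutoffs justify our integrations by parts near branching sets.

The next result is a simple case of classical subelliptic theory \cite{Gru70,RS76}. We include a proof.

\begin{proposition}\label{reg}
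Let $\cP=\sum a_{ij}X_iX_j+\sum b_iX_i$ have smooth coefficients, with $a_{ij}(0)=\delta_{ij}$. Let $U$ be a sufficiently small ball centered at $0$. For every $k\geq0$, if $v,X_iv\in L^2_{\loc}(U)$ and $\cP v\in H^k_{\loc}(U)$, then $v\in\W^k_{\loc}(U)$. Moreover, for $U'\Subset U$,
\begin{equation}\label{local}
\|v\|_{\W^k(U')}\leq C\Big(\|\cP v\|_{H^k(U)}+\|v\|_{L^2(U)}+\sum_i\|X_iv\|_{L^2(U)}\Big).
\end{equation}
\end{proposition}

By removability, it is enough to compute $X_iv$ and $\cP v$ on $w\neq0$.

\begin{proof}
For each $k$, the estimate follows from the regularity statement by the closed graph theorem.

Let $\cP_0=\sum X_i^2=\Delta_w+|w|^2\Delta_t$ and $\cE=\{v\in L^2(\R^n):X_iv\in L^2\}$. Test functions are dense in $\cE$: cut off using the dilations $(\lambda w,\lambda^2t)$, mollify in $t$, and then mollify in $w$. The $X_i$ are skew-adjoint, so $1-\cP_0:\cE\to\cE^*$ is the Riesz isomorphism.

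We claim that $1-\cP_0:\W^0(\R^n)\to L^2$ is also an isomorphism. The Fourier transform in $t$ turns $-\cP_0$ into $H_\xi=-\Delta_w+|\xi|^2|w|^2$. For $|\xi|=1$, the transforms $\hat X_i$ are linear combinations of the raising and lowering operators of this harmonic oscillator. The Hermite expansion therefore gives
\[
\|\hat X_i\hat X_j\varphi\|_{L^2}\leq C\|H_\xi\varphi\|_{L^2}.
\]
Rescaling $w$ by $|\xi|^{1/2}$ gives the same inequality for all $\xi\neq0$. Since $H_\xi\geq0$, the right side is at most $C\|(1+H_\xi)\varphi\|_{L^2}$. The claim follows from Plancherel's theorem.

Each $X_i$ is homogeneous of degree $-1$ under the dilations. After dilating and cutting off the coefficients of $\cP-\cP_0$, we may assume that these are supported in the unit ball and are small in $C^1$. Then $1-\cP$ is an isomorphism both $\cE\to\cE^*$ and $\W^0\to L^2$. Hence an element of $\cE$ whose image lies in $L^2$ belongs to $\W^0$. Applying this to $\chi v$, for $\chi\in C_c^\infty(U)$, proves the case $k=0$.

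Assume the result for $k$, and let $\cP v\in H^{k+1}_{\loc}$. Then $v\in\W^k_{\loc}$. If $\chi$ is an even cutoff, each $X_i\chi$ vanishes on $w=0$, so $[\cP,\chi]v\in H^{k+1}$ by (W1) and (W3). We may thus assume that $v$ has compact support. A difference quotient $D_h$ in a $t$-direction commutes with the $X_i$. Therefore $\cP D_hv$ is bounded in $H^k$ as $h\to0$. Also $D_hv$ is bounded in $L^2$ by (W1), and hence in $\cE$, since $1-\cP$ is invertible. Now \eqref{local} gives $\p_tv\in\W^k\subset H^{k+1}$. Together with $\p_w^2v\in H^k$, this shows that $v\in H^{k+2}$. It follows that
\[
\cP\p_wv=\p_w\cP v+[\cP,\p_w]v\in H^k,
\]
so $\p_wv\in\W^k$ by induction. By (W2), $v\in\W^{k+1}$.
\end{proof}

\subsection{The graph as a smooth Lagrangian}
We first choose coordinates in which the Laplacian lifts to an operator of the above type.

\begin{lemma}\label{coord}
Around each point of $\Sigma$ there are coordinates $(z,t)\in\CC\times\R^{n-2}$, with $\Sigma=\{z=0\}$, such that under the substitution $z=w^2/2$ the operator $\cP=|w|^2\Delta_g$ satisfies the hypotheses of Proposition \ref{reg}.
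\end{lemma}

\begin{proof}
Take Fermi coordinates $(\zeta,t)$ in which $g$ is Euclidean at the origin, and extend $g$ complex bilinearly. Along $\Sigma$ we have $g(\ud\zeta,\ud\zeta)=g(\ud\zeta,\ud t_j)=0$ and $g(\ud\zeta,\ud\bar\zeta)=2$. Suppose that $z=\zeta+O(|\zeta|^2)$ satisfies
\[
g(\ud z,\ud z)=E+O(|\zeta|^{l+1}),
\]
where $E$ is a homogeneous polynomial of degree $l\geq1$ in $\zeta,\bar\zeta$, with coefficients smooth in $t$. Adding to $z$ such a polynomial $H$ of degree $l+1$ replaces $E$ by $E+4\p_{\bar\zeta}H$, and we can choose $H$ to make this zero. By induction and Borel's lemma, there is a smooth $z=\zeta+O(|\zeta|^2)$ for which $g(\ud z,\ud z)$ vanishes to infinite order on $\Sigma$.

This function is the coefficient of $\p_z^2$ in $\Delta_g$. Since $\p_z=w^{-1}\p_w$, the terms in $\p_z^2$ and $\p_{\bar z}^2$ lift to operators in $\p_w,\p_{\bar w}$ with smooth coefficients that vanish on $w=0$. For the remaining terms use
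\begin{gather*}
|w|^2\p_z\p_{\bar z}=\p_w\p_{\bar w},\qquad |w|^2\p_z=\bar w\p_w,\qquad |w|^2\p_{t_j}\p_z=(\bar w\p_{t_j})\p_w,\\
|w|^2\p_{t_j}=\sum_aw_a(w_a\p_{t_j}),\qquad |w|^2\p_{t_i}\p_{t_j}=\sum_a(w_a\p_{t_i})(w_a\p_{t_j}).
\end{gather*}
We get $a_{ij}(0)=\delta_{ij}$ because $g$ is Euclidean at the origin.
\end{proof}

Let $\alpha$ be a non-degenerate $\Z_2$-harmonic $1$-form. Let $\pi:\Lambda\to M$ be the double branched cover, which consists of the unit vectors of $L$ and a copy of $\Sigma$. Denote its involution by $\tau$. Sections of $L$ are odd functions on $\Lambda\setminus\Sigma$. The two values of $\alpha$ define a map
\[
\iota:\Lambda\to T^*M,\qquad \iota\circ\tau=-\iota,
\]
which sends $\Sigma$ to the zero section. Lemma \ref{coord} gives charts $(w,t)$ on $\Lambda$.

For a function $v$ on $\Lambda$, we write $\|\ud v\|$ for the $L^2$ norm with respect to $\pi^*g$ on $\Lambda\setminus\Sigma$. In a chart it is comparable to $\sum_i\|X_iv\|_{L^2(\ud w\,\ud t)}$. An odd function has mean zero on each circle around $w=0$. So on a ball centered at the origin, Wirtinger's inequality gives
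\begin{equation}\label{wirt}
\int|w|^{-2}v^2\,\ud w\,\ud t\leq\int|\nabla_wv|^2\,\ud w\,\ud t\qquad(v\text{ odd}).
\end{equation}

\begin{proposition}\label{graph}
The charts $(w,t)$ make $\Lambda$ a smooth manifold, and $\iota$ is a smooth Lagrangian immersion.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_n$ be the components of $\alpha$ in the coordinates $(\mathrm{Re}\,z,\mathrm{Im}\,z,t)$. They are odd functions of $(w,t)$. Since $|\alpha|,|\nabla\alpha|\in L^2_{\loc}$, we have $X_iv_l\in L^2$, and then $v_l\in L^2$ by \eqref{wirt}. The Hodge Laplacian has scalar principal part and annihilates $\alpha$. Multiplying this equation by $|w|^2$ expresses $\cP v_l$ as a smooth combination of the functions $v_j$ and $w_aX_iv_j$. Hence $v_l\in\W^0_{\loc}$ by Proposition \ref{reg}. If all $v_l$ lie in $\W^k_{\loc}$, then $\cP v_l\in H^{k+1}_{\loc}$ by (W1) and (W3), so $v_l\in\W^{k+1}_{\loc}$. Thus
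\[
\iota(w,t)=\big(w^2/2,\ t,\ v(w,t)\big)
\]
is smooth. Non-degeneracy says that $|v|\geq c|w|$, so the $w$-derivative of $v$ is injective on $w=0$. Therefore $\iota$ is an immersion in each chart. This forces the transition maps, which are continuous, to be smooth. Finally, $\iota$ is Lagrangian because $\ud\alpha=0$.
\end{proof}

From now on, the spaces $C^k$, $H^k$ and $\W^k$ on $\Lambda$ refer to this smooth structure. In a chart, the $n$-form $\ud\star\ud u$ is $\cP u$ times a smooth volume form. By a \textbf{tube} we mean the preimage in $\Lambda$ of a small tubular neighborhood of $\Sigma$. Let $T\Subset T'$ be tubes and let $u$ be odd. Wirtinger's inequality on the normal circles of $T'$ gives
\begin{equation}\label{poin}
\|u\|_{L^2(T')}\leq C\|\ud u\|_{T'}.
\end{equation}
With Proposition \ref{reg} near $\Sigma$ and interior elliptic estimates elsewhere, this gives
\begin{equation}\label{tube}
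\|u\|_{\W^k(T)}\leq C\big(\|\ud\star\ud u\|_{H^k(T')}+\|\ud u\|_{T'}\big).
\end{equation}

\subsection{The equation in a Weinstein neighborhood}
Fix a tube $T$ and a smaller closed tube $K\subset T$. Let $\omega=\sum\ud\xi_i\wedge\ud x_i$ denote the symplectic form of a cotangent bundle. Let $\hat\tau$ be the lift of $\tau$ to $T^*\Lambda$, followed by multiplication by $-1$ in the fibers. We need the following form of Weinstein's theorem \cite{Wei71}.

\begin{lemma}\label{wein}
There is a local symplectomorphism $\Theta$ from a neighborhood of the zero section of $T^*\Lambda$ to $T^*M$ that extends $\iota$ and satisfies $\Theta\circ\hat\tau=-\Theta$. Over $\Lambda\setminus K$ it is $\Theta(\lambda,\xi)=\iota(\lambda)+\xi$, where cotangent spaces are identified by $\pi$.
\end{lemma}

\begin{proof}
The Lagrangian complements of a Lagrangian subspace form an affine space. By a partition of unity and averaging, choose a Lagrangian complement $E$ to $T\Lambda$ in $\iota^*T(T^*M)$ that is invariant under $\xi\mapsto-\xi$ and is vertical outside a tube smaller than $K$. The map $e\mapsto\iota^*(e\lrcorner\,\omega)$ identifies $E$ with $T^*\Lambda$. Let $\Theta'$ be the exponential map of the Sasaki metric, restricted to $E$. It is equivariant, and it is given by the stated formula where $E$ is vertical.

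The closed form $\beta=(\Theta')^*\omega-\omega$ vanishes at points of the zero section and over the region where $E$ is vertical. So does its primitive $\eta$ given by the radial homotopy formula in the fibers. Near the zero section define $Z_s$, $0\leq s\leq1$, by $Z_s\lrcorner\,(\omega+s\beta)=-\eta$. This vector field is $\hat\tau$-invariant, since $\hat\tau$ reverses the signs of $\omega$, $\beta$ and $\eta$. By Moser's argument, the composition of $\Theta'$ with the time-one flow of $Z_s$ has all the required properties.
\end{proof}

For any metric $g'$ on $M$, define an $n$-form on $T^*M$ by
\[
\Omega_{g'}=\ud\Big(\sum_{i,j} (g')^{ij}\,\xi_j\ \p_{x_i}\lrcorner\,\mathrm{vol}_{g'}\Big).
\]
Its pullback by a $1$-form $\beta$ is $\ud\star_{g'}\beta$. It changes sign under $\xi\mapsto-\xi$, and it vanishes whenever two of its arguments are vertical. For a function $u$ on $\Lambda$ that is small in $C^1(\overline T)$, put
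\[
\iota_u=\Theta\circ\ud u,\qquad F_{g'}(u)=\iota_u^*\,\Omega_{g'}.
\]
The map $\iota_u$ is a Lagrangian immersion. Outside $K$ it is the graph of $\alpha+\ud u$, and there $F_{g'}(u)=\ud\star_{g'}(\alpha+\ud u)$. The next proposition is the reason that no derivatives are lost.

\begin{proposition}\label{smooth}
Let $k\geq n+3$.
\begin{enumerate}
\item $F_{g'}$ is a smooth map from a neighborhood of $0$ in $\W^k_{\odd}(T)$ to $H^k_{\odd}(T)$. It is jointly smooth in $(s,u)$ if $g'$ and $\Theta$ depend smoothly on a finite-dimensional parameter $s$, with $\Theta\circ\hat\tau=-\Theta$ for all $s$.
\item $F_g(0)=0$ and $DF_g(0)u=\ud\star_g\ud u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In a chart, $F=F_{g'}(u)$ is a smooth function of $s$, the coordinates, $\p u$ and $\p^2u$. Let $A^{ij}$ be its partial derivative with respect to $\p_i\p_ju$, evaluated on $u$. We claim that for odd $u$,
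\begin{equation}\label{vanish}
A^{wt}=0,\qquad A^{tt}=0,\qquad \nabla_wA^{tt}=0\qquad\text{on }w=0.
\end{equation}
Equivariance gives $F_{g'}(-\tau^*v)=-\tau^*F_{g'}(v)$ for all $v$. So for odd $u$, the form $F$ and the coefficients $A^{wt}$ are odd, while the $A^{tt}$ are even. This proves the first and third identities. The projection of $\iota_u$ to $M$ is even in $w$, so the two vectors $\p_{w_a}\iota_u$ are vertical on $w=0$. These vectors do not involve the entries $\p_t^2u$. At such a point, therefore, $F$ remains zero when those entries are varied arbitrarily. This proves the second identity.

By (W1) and Sobolev embedding, $\W^k\subset H^{k+1}\subset C^{\lfloor k/2\rfloor+2}\subset C^4$. For $|\kappa|=k$, the chain rule gives, on $w\neq0$,
\[
\p^\kappa F=\sum A^{ij}\,\p_i\p_j\p^\kappa u+R_\kappa.
\]
Each term of $R_\kappa$ is a smooth function of $s$ and the $2$-jet of $u$, times a product of derivatives of $u$ of order at most $k+1$. At most one of these derivatives has order greater than $k/2+2$. Hence $R_\kappa\in L^2$ depends smoothly on $(s,u)$. The same is true of $\p^\kappa F$ for $|\kappa|<k$. The remaining terms have the form
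\[
A^{ww}\cdot\p_w^2\p^\kappa u,\qquad \frac{A^{wt}}{|w|}\cdot|w|\,\p_w\p_t\p^\kappa u,\qquad \frac{A^{tt}}{|w|^2}\cdot|w|^2\p_t^2\p^\kappa u.
\]
By (W2), each second factor is a bounded linear map from $\W^k$ to $L^2$. The maps $(s,u)\mapsto A^{ij}\in C^2$ are smooth and take values in the closed subspaces defined by \eqref{vanish}. By Taylor's theorem, each first factor is thus a smooth map into $L^\infty$. By removability, $F$ is a smooth map into $H^k$. Away from $\Sigma$ the same computation applies without the powers of $|w|$.

(2) It suffices to work locally on $\Lambda\setminus\Sigma$, with $u$ smooth. For small $s$ we can write $\iota_{su}=\beta_s\circ\pi_s$, where $\beta_s$ is a $1$-form, $\pi_s$ is a local diffeomorphism, $\beta_0=\alpha$ and $\pi_0=\pi$. Let $Y$ be the derivative of $\iota_{su}$ at $s=0$. Since $\Theta$ is symplectic, $\iota^*(Y\lrcorner\,\omega)=\ud u$. On the other hand, $Y$ is the vertical vector $\dot\beta_0$ plus a vector tangent to the Lagrangian, so $\iota^*(Y\lrcorner\,\omega)=\pi^*\dot\beta_0$. Now differentiate $F_g(su)=\pi_s^*(\ud\star\beta_s)$ and use $\ud\star\alpha=0$.
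\end{proof}

Finally, we pass from solutions of the equation back to $\Z_2$-harmonic $1$-forms.

\begin{lemma}\label{back}
Let $k\geq n+3$ and let $u\in\W^k_{\odd}(T)$ be sufficiently small. Suppose that $F_{g'}(u)=0$, and that $\ud u$ restricts to a smooth section of $T^*\Lambda|_\Sigma$. Then $\iota_u$ parametrizes the graph of a non-degenerate $\Z_2$-harmonic $1$-form $\alpha'$ on $(\pi(T),g')$. Its branching set is the smooth submanifold $\iota_u(\Sigma)$ of the zero section, and $\alpha'=\alpha+\ud u$ outside $\pi(K)$.
\end{lemma}

\begin{proof}
The projection of $\iota_u$ to $M$ is $\tau$-invariant. It therefore equals $\phi\circ\pi$ for a map $\phi$, which is the identity outside $\pi(K)$. In a chart,
\[
\phi(z,t)=(z,t)+e(w,t),
\]
where $e$ is even and small in $C^2$. Thus $|\nabla_we|\leq C\|e\|_{C^2}|w|$, and the derivatives of $e$ with respect to $(z,t)$ are uniformly small. So $\phi$ is a small Lipschitz perturbation of the identity. It is a bi-Lipschitz homeomorphism of $\pi(T)$, a $C^2$ diffeomorphism off $\Sigma$, and a smooth embedding on $\Sigma$.

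Consequently $\iota_u$ parametrizes the graph of a $1$-form $\alpha'$ on the complement of $\phi(\Sigma)$, with values in $(\phi^{-1})^*L$. This form is closed because $\iota_u$ is Lagrangian, and it is co-closed because $F_{g'}(u)=0$. In particular it is smooth. The fiber component of $\iota_u$ vanishes on $w=0$ and is $C^1$-close to that of $\iota$, so its length is comparable to $|w|$. Its derivatives with respect to $(z,t)$ are $O(|w|^{-1})$. The distance $r'$ from $\phi(z,t)$ to $\phi(\Sigma)$ is comparable to $|w|^2$. Hence $|\alpha'|$ is comparable to $(r')^{1/2}$, and $|\nabla\alpha'|\leq C(r')^{-1/2}$ is square integrable.
\end{proof}

\section{Ansatz and linear estimates}\label{S3}

In this section we build an approximate solution and invert the Laplacian uniformly in $\eps$. If $\Sigma_1,\dots,\Sigma_m$ are all empty, then $\alpha_q=\ud P_q$ by Liouville's theorem, and $\alpha_\eps=\alpha$ proves Theorem \ref{main}. So we assume that one of them is non-empty. Fix $k\geq n+3$, and put
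\[
\rho=\eps^{n/(n+1)},\qquad \mu=\eps^{1+n/2},\qquad \theta=\frac{n-2}{2n+2}.
\]
Then $\rho^{2+n/2}=\mu\eps^\theta$, and $0<\theta<1$ because $n\geq3$.

\subsection{The approximate solution}
Write $\alpha_0=\alpha$ and $\Sigma_0=\Sigma$. For each $0\leq q\leq m$, apply Section \ref{S2} to $\alpha_q$, and fix tubes $K_q\subset T_q\Subset T_q'$ and a map $\Theta_q$. The tubes are empty if $\Sigma_q$ is empty. We take the closure of $\pi(T_0')$ to be disjoint from $\cR$.

We cut and paste as in \cite[Section 3.2]{Yan25b}. Let $\chi$ be a fixed cutoff function of $|x|/\rho$, equal to $1$ for $|x|\leq\rho$ and to $0$ for $|x|\geq2\rho$. Define a closed form $\tilde\alpha$, equal to $\alpha$ outside the balls $B_{2\rho}(p_q)$, by
\[
\tilde\alpha=\begin{cases}
\eps^2\Psi_{q,\eps}^*\alpha_q,&|x|\leq\rho,\\
\ud\big(\chi\,\eps^2h_q(x/\eps)+(1-\chi)a_q\big),&\rho\leq|x|\leq2\rho.
\end{cases}
\]
Since $\eps^n\rho^{2-n}=\rho^3$, on the annulus we have
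\begin{equation}\label{neck}
\tilde\alpha=\ud(P_q+E_q),\qquad|\nabla^jE_q|\leq C\rho^{3-j}\quad(j\leq2).
\end{equation}
Let $\Lambda_\eps$ be the double branched cover of $M$ on which $\tilde\alpha$ is defined. It is a closed smooth manifold, and for small $\eps$ it contains disjoint copies of all the $T_q'$.

For $q\geq1$, the rescaled metric $g_{q,\eps}=\eps^{-2}(\Psi_{q,\eps}^{-1})^*g$ has coefficients $g_{ij}(\eps y)$. On bounded sets it is smooth in $\eps$ through $\eps=0$, where it equals $g_{\R^n}$. Fix a cutoff $\chi_q$ on $\R^n$ that equals $1$ near $\Sigma_q$ and is supported in the interior of $\pi(K_q)$. Put
\[
\tilde g_{q,\eps}=\chi_q\,g_{\R^n}+(1-\chi_q)g_{q,\eps}.
\]
Let $\tilde g$ be the metric on $M$ that equals $\eps^2\Psi_{q,\eps}^*\tilde g_{q,\eps}$ near each $p_q$ and equals $g$ elsewhere. Set $g_{0,\eps}=\tilde g_{0,\eps}=g$. The metric $\tilde g$ is only an auxiliary device. On $\Lambda_\eps$, we use it to define $\star$ and $\|\ud v\|$.

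\begin{lemma}\label{error}
For every smooth odd function $v$ on $\Lambda_\eps$,
\[
\Big|\int_{\Lambda_\eps}\ud v\wedge\star\tilde\alpha\Big|\leq C\mu\eps^\theta\|\ud v\|.
\]
\end{lemma}

\begin{proof}
The integrand is even, so we may integrate over $M$. Let $\hat g=\chi\sum\ud x_i^2+(1-\chi)g$ in the balls $B_{2\rho}(p_q)$, and $\hat g=g$ elsewhere. In these balls $|\hat g-\tilde g|\leq C\rho^2$ and $|\tilde\alpha|\leq C\rho$. Replacing $\tilde g$ by $\hat g$ therefore changes the integral by at most $C\rho^{3+n/2}\|\ud v\|$. After integration by parts, it remains to bound $\int_M ve$, where $e=\ud\star_{\hat g}\tilde\alpha$. The form $e$ is supported in the annuli, and $|e|\leq C\rho$ by \eqref{neck}. Hence
\[
\|e\|_{L^{2n/(n+2)}}\leq C\rho^{2+n/2}=C\mu\eps^\theta.
\]

Let $M_0=M\setminus\pi(T_0)$, a compact connected manifold that does not depend on $\eps$. Restrict $v$ to $M_0\setminus\bigcup B_\rho(p_q)$, and extend it across the balls to a section $v'$ of $L$ over $M_0$ with $\|\ud v'\|\leq C\|\ud v\|$. To do so, rescale each annulus to unit size, subtract the mean, apply a fixed $H^1$ extension operator, and add the mean back. The Sobolev--Poincar\'e inequality on the double cover of $M_0$ gives a parallel section $c$ of $L|_{M_0}$ with
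\[
\|v'-c\|_{L^{2n/(n-2)}(M_0)}\leq C\|\ud v\|.
\]
If $L$ is non-trivial, then $c=0$. If $L$ is trivial, then $\Sigma=\emptyset$, and Stokes' theorem on $M\setminus\bigcup B_\rho(p_q)$ gives $\int e=-\eps^n\sum c_q=0$ by \eqref{balance}. In both cases $\int ve=\int(v'-c)e$, and H\"older's inequality completes the proof.
\end{proof}

\subsection{The uniform inverse}
We measure each tube at its own scale. For a function $u$ and an $n$-form $f$ on $\Lambda_\eps$, define their rescaled restrictions to $T_q'$ by
\[
u_0=\mu^{-1}u,\quad f_0=\mu^{-1}f,\qquad\quad u_q=\eps^{-2}u,\quad f_q=\eps^{-n}f\quad(q\geq1).
\]
For every $q\geq0$, the equation $\ud\star\ud u=f$ on $T_q'$ becomes the same equation for $u_q$ and $f_q$ in the metric $\tilde g_{q,\eps}$. Moreover,
\begin{equation}\label{scale}
\|\ud u_q\|_{T_q',\,\tilde g_{q,\eps}}\leq\mu^{-1}\|\ud u\|,\qquad\int_{T_q}uf=\mu^2\int_{T_q}u_qf_q.
\end{equation}
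The estimates \eqref{poin} and \eqref{tube} hold for $\tilde g_{q,\eps}$ uniformly in $\eps$. Indeed, these metrics converge smoothly as $\eps\to0$, and they do not depend on $\eps$ near $\Sigma_q$.

Let $\cY$ be the Banach space of odd $n$-forms of class $H^k$ supported in $\bigcup_qK_q$. We use the norm and seminorm
\[
\|f\|_{\cY}=\sum_{q=0}^m\|f_q\|_{H^k(T_q)},\qquad[u]=\sum_{q=0}^m\|u_q\|_{\W^k(T_q)}.
\]

\begin{proposition}\label{linear}
The operator $\ud\star\ud:\W^k_{\odd}(\Lambda_\eps)\to H^k_{\odd}(\Lambda_\eps)$ is an isomorphism. Its inverse $G$ and the function $b=-G(\ud\star\tilde\alpha)$ satisfy
\[
[Gf]+\mu^{-1}\|\ud Gf\|\leq C\|f\|_{\cY}\quad(f\in\cY),\qquad[b]+\mu^{-1}\|\ud b\|\leq C\eps^\theta.
\]
\end{proposition}

\begin{proof}
Fix $\eps$. The branching set is non-empty and its complement is connected. So by \eqref{poin} and the usual Poincar\'e inequality, $\|\ud v\|$ controls the $L^2$ norm of an odd function $v$. The Riesz theorem then solves $\ud\star\ud u=f$ among odd functions of finite energy. The solution lies in $\W^k$ by Proposition \ref{reg} and elliptic regularity. It is unique because $\|\ud u\|^2=-\int uf$.

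For $f\in\cY$, this identity together with \eqref{scale} and \eqref{poin} gives
\[
\|\ud u\|^2=-\mu^2\sum_q\int_{T_q}u_qf_q\leq C\mu\,\|\ud u\|\,\|f\|_{\cY}.
\]
The bound on $[Gf]$ now follows from \eqref{tube}.

The form $\ud\star\tilde\alpha$ is smooth and vanishes near the branching set, so $b$ is smooth. We have $\|\ud b\|^2=-\int\ud b\wedge\star\tilde\alpha$, and Lemma \ref{error} gives $\|\ud b\|\leq C\mu\eps^\theta$. On $T_q'$, the rescaled form $(\ud\star\tilde\alpha)_q$ is zero for $q=0$. For $q\geq1$ it equals $\ud\star_{\tilde g_{q,\eps}}\alpha_q$, which is $O(\eps)$ in $H^k$. Thus \eqref{tube} bounds $[b]$.
\end{proof}

\section{Contraction mapping and regularity}\label{S4}

In this section we solve the equation for the original metric $g$ and complete the proof of Theorem \ref{main}.

\subsection{Solving the gluing problem}
Let $u\in\W^k_{\odd}(\Lambda_\eps)$, with $[u]$ small. Define $\iota_u:\Lambda_\eps\to T^*M$ by
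\[
\iota_u=\begin{cases}
\Theta_0\circ\ud u&\text{on }T_0,\\
\eps^2\Psi_{q,\eps}^*(\Theta_q\circ\ud u_q)&\text{on }T_q,\ q\geq1,\\
\tilde\alpha+\ud u&\text{outside }\bigcup_qK_q.
\end{cases}
\]
These definitions agree on overlaps by Lemma \ref{wein}. We want to solve $F(u)=0$, where
\[
F(u):=\iota_u^*\Omega_g=\ud\star(\tilde\alpha+\ud u)+N(u),
\]
and the second equality defines $N$. Outside the $K_q$ we have $\tilde g=g$, so $N(u)\in\cY$.

On the fixed tubes $T_q$, consider the maps
\[
N_q(\eps,v)=F_{g_{q,\eps}}(v)-\ud\star_{\tilde g_{q,\eps}}(\alpha_q+\ud v),
\]
where $F_{g_{q,\eps}}$ is formed with $\Theta_q$. Near $\Sigma_q$, the second term is a bounded linear map $\W^k\to H^k$ that does not depend on $\eps$. Elsewhere it is an affine differential operator whose coefficients are smooth in $\eps$. By Proposition \ref{smooth}, $N_q$ is therefore smooth near $(0,0)$, with $N_q(0,0)=0$ and $D_vN_q(0,0)=0$. The map $N_0$ does not depend on $\eps$. Rescaling gives
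\[
N(u)_0=\mu^{-1}N_0(\mu u_0),\qquad N(u)_q=N_q(\eps,u_q)\quad(q\geq1).
\]
Since $\mu\leq1$, it follows that for small $\eps$ and $[u]$,
\begin{equation}\label{nonlin}
\|N(0)\|_{\cY}\leq C\eps,\qquad\|DN(u)v\|_{\cY}\leq C(\eps+[u])\,[v].
\end{equation}

We look for a solution $u=b+Gf$ with $f\in\cY$. Then $\ud\star(\tilde\alpha+\ud u)=f$, and the equation becomes
\begin{equation}\label{fixed}
f=-N(b+Gf).
\end{equation}
By Proposition \ref{linear} and \eqref{nonlin}, the right side has norm at most $C\eps^\theta$ at $f=0$. On the ball $\|f\|_{\cY}\leq\delta$, its derivative has norm at most $C(\eps^\theta+\delta)$. Fix $\delta$ so small that this is at most $1/2$ for all small $\eps$. For $\eps<\eps_0$, the contraction principle gives a unique solution of \eqref{fixed} in the ball, and $\|f\|_{\cY}\leq C\eps^\theta<\delta$. We have found $u$ with
\begin{equation}\label{solution}
F(u)=0,\qquad[u]+\mu^{-1}\|\ud u\|\leq C\eps^\theta.
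\end{equation}

\subsection{Smoothness of the branching set}
Fix $\eps<\eps_0$. The operator $DN(u)G$ maps $H^k_{\odd}(\Lambda_\eps)$ boundedly into $\cY$, and it has norm at most $1/2$ on $\cY$. Hence $DF(u)G=1+DN(u)G$ is invertible by a Neumann series. So
\[
DF(u):\W^k_{\odd}(\Lambda_\eps)\to H^k_{\odd}(\Lambda_\eps)
\]
is an isomorphism.

Take a chart $(w,t)$ centered at a branch point, and an even cutoff $\gamma$ supported in the chart and equal to $1$ near its center. For small $s\in\R^{n-2}$, the maps $\psi_s(w,t)=(w,t+\gamma(w,t)s)$ are diffeomorphisms of $\Lambda_\eps$ that commute with $\tau$. Put
\[
F_s(v)=\psi_s^*F\big((\psi_s^{-1})^*v\big).
\]
Passing from $F$ to $F_s$ amounts to composing $\Theta_q$ with the cotangent lift of $\psi_s$. So $F_s(v)$ is smooth in $(s,v)$ by Proposition \ref{smooth}. By the implicit function theorem, its zeros near $(0,u)$ form the graph of a smooth map $s\mapsto v_s\in\W^k_{\odd}$.

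Now $F_s(\psi_s^*u)=0$. Also $s\mapsto\psi_s^*u$ is continuous in $\W^k$, because pullback is strongly continuous on $H^k$, and $(\psi_s)_*X_i$ is a combination of the $X_j$ with coefficients smooth in all variables. Hence $\psi_s^*u=v_s$ for small $s$. Evaluating first derivatives at the center of the chart shows that $\ud u(0,s)$ is smooth in $s$.

We can now apply Lemma \ref{back} in each tube, at its own scale. Outside the tubes, $\tilde\alpha+\ud u$ is closed and co-closed for $g$. Therefore $\iota_u$ parametrizes the graph of a non-degenerate $\Z_2$-harmonic $1$-form $\alpha_\eps$ on $(M,g)$ with smooth branching set.

\subsection{Convergence}
Repeat the construction with any $k'>k$. For small $\eps$ it gives a solution of \eqref{fixed} whose norm of order $k'$ is $O(\eps^\theta)$. By uniqueness, this is the solution already found. So $u_q\to0$ in $C^l(\overline{T_q})$ for every $l$ and $q$. Consequently, in each tube and at its own scale, the parametrized graph of $\alpha_\eps$ converges smoothly to that of $\alpha_q$. In particular the branching sets converge smoothly, and the forms converge locally uniformly off $\Sigma_q$.

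Outside the tubes, $\alpha_\eps=\tilde\alpha+\ud u$. On a compact subset of $M\setminus\cR$ we have $\tilde\alpha=\alpha$ for small $\eps$, and $\|\ud u\|\to0$ by \eqref{solution}. On a compact subset of $\R^n$ we have $\eps^{-2}(\Psi_{q,\eps}^{-1})^*\tilde\alpha=\alpha_q$ for small $\eps$, since $\rho/\eps\to\infty$. There the rescaled form $\eps^{-2}(\Psi_{q,\eps}^{-1})^*\ud u$ has $L^2$ norm at most $C\mu^{-1}\|\ud u\|\leq C\eps^\theta$.

Thus both limits in Theorem \ref{main} hold in $L^2_{\loc}$ on the stated sets. The forms are harmonic for $g$ and $g_{q,\eps}$ respectively, and $g_{q,\eps}\to g_{\R^n}$ smoothly on compact sets. Interior elliptic estimates improve the convergence to $C^\infty_{\loc}$. This proves Theorem \ref{main}. \qed

\begin{remark}
The solution $u\in\W^k$ depends smoothly on $\eps>0$. For $\eps$ near $\eps_1$, identify $\Lambda_\eps$ with $\Lambda_{\eps_1}$ by a smooth family of equivariant diffeomorphisms that are the identity on the $T_q'$. Then $F$ is smooth in $(\eps,u)$, and the implicit function theorem gives a smooth family of solutions $u'$. Each satisfies $u'=b+Gf'$, where $f'=-N(u')$ and $\|f'\|_{\cY}<\delta$. So $u'=u$ by uniqueness.
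\end{remark}

\section{Application and discussion}\label{S5}

In this section $\alpha$ is an ordinary harmonic $1$-form, so that $\Sigma=\emptyset$ and $L$ is trivial. We examine the condition \eqref{balance}, which was used only in Lemma \ref{error}. It is the analogue of Joyce's balancing condition for special Lagrangian connected sums \cite[Section 9]{Joy03}.

\subsection{Necessity of the balancing condition}

\begin{proposition}\label{necessary}
If $L$ is trivial and a family $\alpha_\eps$ satisfies the conclusion of Theorem \ref{main}, then $\sum_qc_q=0$.
\end{proposition}

\begin{proof}
For small $\eps$, the form $\alpha_\eps$ is single-valued and co-closed outside the balls $B_{R\eps}(p_q)$. By Stokes' theorem, its fluxes through their boundaries sum to zero. By conclusion (2), these fluxes are $\eps^n(c_q+o(1))$.
\end{proof}

We now check that the condition can fail. We use the models of \cite{Yan25a}, also obtained in \cite{Don25} for $n=3$. For each non-degenerate harmonic quadratic form $P$ of Morse index $n-1$, there is a two-valued harmonic function $h$ on $\R^n$, branched along a codimension-$2$ ellipsoid, such that $\ud h$ is a non-degenerate $\Z_2$-harmonic $1$-form and one branch satisfies
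\[
h=a+P+O'(|y|^{2-n}),\qquad a>0.
\]
The opposite branch gives a model for $-P$, which has index $1$.

\begin{lemma}\label{flux}
These models have positive flux for index $n-1$ and negative flux for index $1$.
\end{lemma}

\begin{proof}
Let $c$ be the flux of the branch above. The two-valued function
\[
v=\frac{\ud}{\ud\lambda}\Big|_{\lambda=1}\lambda^{-2}h(\lambda y)=y\cdot\nabla h-2h
\]
is harmonic and has finite energy. Its flux is $-nc$, because that of $\lambda^{-2}h(\lambda y)$ is $\lambda^{-n}c$. At infinity $v=-2a+O'(|y|^{2-n})$. In particular $v$ is a non-zero section of a non-trivial flat line bundle, so it is not parallel. Green's formula gives $0<\int_{\R^n}|\ud v|^2=2nac$.
\end{proof}

So a single zero of an ordinary harmonic $1$-form cannot be replaced by one of these models in the manner of Theorem \ref{main}, whichever branch is chosen. For $n=3$ this applies to every regular zero.

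\subsection{Existence on manifolds with $b^1>0$}
The models can be balanced as soon as both signs occur.

\begin{corollary}
Let $\alpha$ be a harmonic $1$-form on a closed connected manifold $(M^n,g)$, with $n\geq3$. Let $\cR$ be a finite set of regular zeros of index $1$ or $n-1$, in which both indices occur. Then there are models at the points of $\cR$, branched along ellipsoids, for which the conclusion of Theorem \ref{main} holds.
\end{corollary}

\begin{proof}
Replacing $h(y)$ by $\lambda^2h(y/\lambda)$ preserves the quadratic form and multiplies the flux by $\lambda^n$. By Lemma \ref{flux}, we can choose a scale $\lambda_q>0$ at each point so that \eqref{balance} holds.
\end{proof}

If $n=3$ and all zeros of $\alpha$ are regular, the indices $1$ and $2$ occur equally often by the Poincar\'e--Hopf theorem. All the zeros can then be resolved at once, for the given metric. In any dimension $n\geq3$, Calabi's construction \cite{Cal69}, recalled in \cite[Section 5.1]{Yan25b}, modifies the form and the metric to create a pair of regular zeros of indices $j$ and $j+1$, for any $0<j<n-1$. Taking $j=1$ and $j=n-2$ produces both of the required indices. Thus the existence result of \cite{Yan25b} for manifolds with $b^1>0$ remains valid.

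\begin{thebibliography}{Yan25b}

\bibitem[Ang90]{Ang90} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem[Cal69]{Cal69} E. Calabi, \emph{An intrinsic characterization of harmonic one-forms}, in Global Analysis (Papers in Honor of K. Kodaira), 1969, 101--117.

\bibitem[CHY26]{CHY26} J. Chen, S. He and D. Yan, \emph{Calabi surgery for $\Z/2$ harmonic $1$-forms}, arXiv:2607.24281.

\bibitem[Don21]{Don21} S. Donaldson, \emph{Deformations of multivalued harmonic functions}, Q. J. Math. \textbf{72} (2021), 199--235.

\bibitem[Don25]{Don25} S. Donaldson, \emph{Twistor construction of some multivalued harmonic functions on $\R^3$}, arXiv:2504.12716.

\bibitem[Gru70]{Gru70} V. V. Grushin, \emph{On a class of hypoelliptic operators}, Mat. Sb. \textbf{83} (1970), 456--473.

\bibitem[He22]{He22} S. He, \emph{The branched deformations of the special Lagrangian submanifolds}, arXiv:2202.12282.

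\bibitem[HP24]{HP24} S. He and G. J. Parker, \emph{$\Z_2$-harmonic spinors and $1$-forms on connected sums and torus sums of $3$-manifolds}, arXiv:2407.10922.

\bibitem[Joy03]{Joy03} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical singularities. V. Survey and applications}, arXiv:math/0303272.

\bibitem[KPS14]{KPS14} H. Koch, A. Petrosyan and W. Shi, \emph{Higher regularity of the free boundary in the elliptic Signorini problem}, arXiv:1406.5011.

\bibitem[KRS16]{KRS16} H. Koch, A. R\"uland and W. Shi, \emph{The variable coefficient thin obstacle problem: higher regularity}, arXiv:1605.02002.

\bibitem[Kru14]{Kru14} B. Krummel, \emph{Constant frequency and the higher regularity of branch sets}, arXiv:1410.7339.

\bibitem[LMZ26]{LMZ26} Y. Li, P. Mashayekhi and Y. Zhang, \emph{Characterisation of some multivalued harmonic functions on $\R^n$}, arXiv:2608.15722.

\bibitem[RS76]{RS76} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. \textbf{137} (1976), 247--320.

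\bibitem[Sun26]{Sun26} W. Sun, \emph{Deformations of $\Z/2\Z$-harmonic $1$-forms via the Banach implicit function theorem}, arXiv:2612.10440.

\bibitem[Tau13]{Tau13} C. H. Taubes, \emph{$PSL(2;\CC)$ connections on $3$-manifolds with $L^2$ bounds on curvature}, Camb. J. Math. \textbf{1} (2013), 239--397.

\bibitem[Wei71]{Wei71} A. Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. \textbf{6} (1971), 329--346.

\bibitem[Yan25a]{Yan25a} D. Yan, \emph{A construction of non-degenerate $\Z_2$-harmonic functions on $\R^n$}, arXiv:2503.19286.

\bibitem[Yan25b]{Yan25b} D. Yan, \emph{On nondegenerate $\Z_2$-harmonic $1$-forms with shrinking branching sets}, arXiv:2510.07678.

\end{thebibliography}
\end{document}
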